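\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal F}
\numberwithin{equation}{section}
\title{Sharp upper bounds for path covers\\of connected regular graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A path cover of a graph is a partition of its vertex set into paths.
We prove that, for all sufficiently large $d$, every connected
$d$-regular graph of order $n$ with no Hamilton path has a path cover
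with at most $(d-2)n/(d^2+d+2)$ paths if $d$ is even, and with at most
$((d-1)(d-2)n+2(d-1))/(d(d^2-3))$ paths if $d$ is odd. Both bounds are
attained for infinitely many $n$. They coincide with the sharp bounds on
the number of vertices missed by a maximum matching, and they extend
Reed's theorem on cubic graphs to large degrees.
\end{abstract}

\section{Introduction}

Our graphs are finite and simple; parallel edges appear only after a
contraction. A \emph{path cover} of a graph $G$ is a family of
vertex-disjoint paths whose union contains every vertex. A single vertex
counts as a path. Let $p(G)$ be the least number of paths in a path cover.
Thus $p(G)=1$ exactly when $G$ has a Hamilton path.

Magnant and Martin~\cite{MM} conjectured that every $d$-regular graph of
order $n$ satisfies
\begin{equation}\label{eq:MM}
 p(G)\le\frac{n}{d+1},
\end{equation}
and proved this for $d\le5$. Feige and Fuchs~\cite{FF} treated $d=6$, and
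Gruslys and Letzter~\cite{GL} treated large graphs with $d$ linear in $n$.
Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDG}
obtained the bound $2n/(d+1)$ for every $d$. Very recently, Liu and
Gao~\cite{LG} proved the conjecture and showed that equality in
\eqref{eq:MM} holds only for disjoint unions of complete graphs.

This leaves the problem of finding the best bound for \emph{connected}
regular graphs. For cubic graphs it was solved by Reed~\cite{Reed}, who
showed that $\lceil n/9\rceil$ paths suffice and that the coefficient
$1/9$ is optimal. For $d=4$, the thesis of O~\cite{O} gives the upper
bound $\lceil n/8\rceil$ and examples needing about $n/11$ paths. For
larger $d$ there are connected examples with $p(G)$ close to $n/d$
(see~\cite{FF}), and we know of no earlier upper bound with a smaller
coefficient than that in \eqref{eq:MM}.

We solve the problem for all large degrees.

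\begin{theorem}\label{thm:main}
There is a constant $d_0$ such that, for $d\ge d_0$, every connected
$d$-regular graph $G$ of order $n$ with no Hamilton path satisfies
\[
 p(G)\le\begin{cases}
 \dfrac{(d-2)n}{d^2+d+2},&d\text{ even},\\[10pt]
 \dfrac{(d-1)(d-2)n+2(d-1)}{d(d^2-3)},&d\text{ odd}.
 \end{cases}
\]
In particular, $p(G)<n/(d+3)$.
\end{theorem}

A regular graph of even degree has no bridge. The even case is therefore
contained in the next statement.

\begin{theorem}\label{thm:bridgeless}
For every $d\ge d_0$, even or odd, every $2$-edge-connected $d$-regular
graph $G$ of order $n$ with no Hamilton path satisfies
$p(G)\le(d-2)n/(d^2+d+2)$.
\end{theorem}

The expressions in Theorem~\ref{thm:main} are the sharp bounds of Henning
and Yeo~\cite{HY} on the number of vertices missed by a maximum matching,
in a connected regular graph in which at least two are missed; see also O
and West~\cite{OW}. For $d=3$ and $d=4$ their coefficients are $1/9$ and
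$1/11$.

The extremal graphs for matchings show that our bounds are sharp. In a
$d$-regular graph, call a set of $d+1$ vertices with exactly two outgoing
edges a \emph{bead}, and a set of $d+2$ vertices with exactly one outgoing
edge a \emph{balloon}. If deleting a set $A$ leaves $c$ components, then
$p(G)\ge c-|A|$. Insert a bead into every edge of a $2$-edge-connected
$d$-regular graph with vertex set $A$. The result has
$n=|A|(d^2+d+2)/2$ and $p\ge|A|(d-2)/2$. For odd $d$, take a tree of
maximum degree $d$ in which one color class consists of $s$ vertices of
degree $d$, and let $A$ be the other class. Attach balloons to $A$ until
the graph is $d$-regular. Then $n=d(d^2-3)s+(d+1)^2$ and
$p\ge(d-1)(d-2)s+d-1$. Both families attain the stated bounds.

Our proof uses the rotations of P\'osa~\cite{Posa} and the method of fixing
path ends one after another from~\cite{CDG}. The induction on a boundary
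sum, in which each step takes place at a vertex of largest degree, is due
to Liu and Gao~\cite{LG}. Their argument assigns $d+1$ vertices to each
path, so we must gain slightly more than two further vertices in every
step. The main difficulty arises from paths that close into dense cycles.
We contract such a cycle and account for its boundary only at the end of
the induction. Contraction of dense sets goes back to
Edmonds~\cite{Edmonds}; Gerke, Gutin, Yeo and Zhou~\cite{GGYZ} combine it
with adjusted weights in their work on bisections. The only result that
we quote without proof in the main argument is a theorem of Ore.

\section{Preliminaries}\label{sec:prelim}

From now on $d$ is sufficiently large, asymptotic notation refers to
$d\to\infty$, and $h=d/2$. We write $e(X,Y)$ for the number of edges between
disjoint sets $X,Y$, and $e_K(X,Y)$ for the number of those in a subgraph
$K$. The number of edges from a vertex $x$ to a set $Y$ is $d_Y(x)$.

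\begin{theorem}[Ore~\cite{Ore}]\label{thm:ore}
If at most $k-4$ edges are deleted from $K_k$, the resulting graph is
Hamilton-connected: any two vertices are the ends of a Hamilton path.
\end{theorem}

Let $G$ be a connected $d$-regular graph of order $n$. Beads and balloons
are called \emph{tight sets}. A bead misses one edge and a balloon misses
$(d+3)/2$, so tight sets induce Hamilton-connected graphs. Each vertex of
a tight set has at least $d-1$ neighbors inside it. A tight set therefore
cannot be split by a cut with at most two edges, and so distinct tight
sets are disjoint. A vertex outside all tight sets is an \emph{anchor} if
it sends at least three edges to tight sets. An anchor is a \emph{hub} if
it is adjacent to exactly $d-1$ balloons.

\begin{lemma}\label{lem:anchor}
No anchor is an end of a path in a minimum path cover.
\end{lemma}
\begin{proof}
Suppose that an anchor $u$ is such an end. Then two edges $uv_1,uv_2$ to
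tight sets $Q_1,Q_2$ are unused, so each $Q_i$ has at most one used
outgoing edge. If some $Q_i$ has none, cover it by one path ending at
$v_i$ and add $uv_i$, which saves a path. Otherwise $Q_1\ne Q_2$. Recover
each $Q_i$ by one path from its used outgoing edge to $v_i$; this creates
no additional path. Now $v_1$ and $v_2$ are ends, and one of them is not on
the path of $u$. Joining it to $u$ saves a path.
\end{proof}

We work in one of two settings. Each specifies a number $T$ and vertex
weights $w$, where $w(x)=1$ unless stated otherwise.
\begin{enumerate}[label=(\Alph*)]
\item $G$ has no bridge, and $2T=(d^2+d+2)/(d-2)$. A bead vertex adjacent
to an anchor has weight $1+1/d$.
\item The degree $d$ is odd, no vertex is adjacent to $d$ balloons, every
vertex is adjacent to at most $d-3$ hubs, and no hub is adjacent to a bead.
Here $2T=d(d^2-3)/((d-1)(d-2))$. Each bead vertex has weight
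$1-2/(d^2-1)$. A balloon vertex adjacent to an anchor has weight
$1+1/(d-1)$ if that anchor is a hub, and $1+1/(d-2)$ if it is not.
\end{enumerate}
In both settings $2T=d+3+o(1)$ and $w(x)\ge1-3/d^2$. Let $W$ be the total
weight of the vertices that are not anchors. Each anchor is responsible
for an extra weight of at most $1$. Hence $W\le n$ in (A), while in (B)
\begin{equation}\label{eq:nu}
 W\le\nu(G):=n-\frac{2}{d-1}\cdot(\text{number of beads of }G).
\end{equation}
For a set $Q$ with $b$ outgoing edges, put $\sigma(Q)=w(Q)-2T(1-b/d)$.

\begin{lemma}\label{lem:sigma}
Let $Q$ be a nonempty proper vertex set with $b<d$ outgoing edges.
\begin{enumerate}[label=(\roman*)]
\item If $Q$ is not tight, then $\sigma(Q)\ge b/4$.
\item If $Q$ is a balloon adjacent to a hub, then
$\sigma(Q)=-1/((d-1)(d-2))$.
\item For any other tight set, $\sigma(Q)\ge-r/(d-2)$, where $r$ is the
number of outgoing edges that do not end at anchors.
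\end{enumerate}
\end{lemma}
\begin{proof}
Since $|Q|(d+1-|Q|)\le b<d$, we have $|Q|\ge d+1$. By parity, $b\ge1$ is
even when $|Q|=d+1$. If $Q$ is not tight, it follows that $|Q|\ge d+2$ for
$b=2$ and $|Q|\ge d+3$ for $b=1$. Thus
$\sigma(Q)\ge\max\{1,b-2\}-o(1)\ge b/4$.
For the other parts, note that $2T(1-2/d)$ equals $d+1+2/d$ in (A) and
$d+1-2/(d-1)$ in (B), and that $2T(1-1/d)=d+2+1/(d-2)$ in (B).
\end{proof}

Most of the paper is devoted to the following statement.

\begin{proposition}\label{prop:main}
In either setting, if $p(G)\ge2$, then $2T\,p(G)\le W$.
\end{proposition}

\section{Rotations and closed sets}\label{sec:closed}

In this and the next two sections, $G$ is as in
Proposition~\ref{prop:main}. A \emph{quotient} $\Gamma$ of $G$ is obtained
by contracting disjoint vertex sets, each spanned by a cycle, to single
vertices called \emph{buds}. Parallel edges are kept, loops are discarded,
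and some edges at buds may then be deleted. All other vertices are
\emph{ordinary}. An ordinary vertex has two \emph{slots} and a bud has one.

A \emph{cover} of $\Gamma$ is a spanning forest in which the degree of each
vertex is at most its number of slots. An unoccupied slot is an
\emph{end}. A bud can be expanded to a path starting at any of its
vertices, so every cover has at least $p(G)$ components. The cover is
\emph{optimal} if it has exactly $p(G)$.

Let $K$ be an optimal cover, let $x$ carry an end, and let $xu$ be an edge.
If $x$ and $u$ are in different components, then $u$ carries no end, by
optimality; in this case let $uy$ be any edge of $K$ at $u$. If they are
in the same component, let $uy$ be the first edge of the path from $u$ to
$x$. Then $K-uy+xu$ is an optimal cover in which the end has moved from $x$
to $y$. We call this a \emph{rotation from $x$ about $u$}.

For an optimal cover $F$ and a vertex set $D$, let $\F(F,D)$ be the family
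of optimal covers $K$ such that $K-D=F-D$ and every vertex outside $D$ has
the same degree in $K$ as in $F$. This family grows with $D$. We say that
$D$ is \emph{closed} for $F$ if, in each $K\in\F(F,D)$, every rotation from
a vertex of $D$ moves the end to a vertex of $D$.

Start with some vertices that carry ends of $F$, and repeatedly add a
vertex $y$ witnessing that the current set is not closed. The result is the
smallest closed set containing the initial vertices, their
\emph{closure}. Each vertex of the closure $C$ carries an end in some
member of $\F(F,C)$.

A \emph{state} consists of a quotient $\Gamma$, an optimal cover $F$, a
vertex set $C$, and a number $\omega(q)$ for each bud $q\in C$, subject to
the following conditions. We abbreviate $\F(F,C)$ to $\F$.
\begin{enumerate}[label=(S\arabic*)]
\item $C$ is closed, and each of its vertices carries an end in some member
of $\F$.
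\item No anchor lies in $C$ or inside a bud. Ordinary vertices of $C$ have
degree $d$ in $\Gamma$.
\item Every bud sends at most six edges to $C$. If the bud is in $C$, these
edges go to distinct ordinary vertices.
\item If $q\in C$ is the bud obtained from $Q$, then $\omega(q)\ge0.49d$.
If $q$ has degree less than $d$, then it retains all edges leaving $Q$, and
$\omega(q)=w(Q)-T$.
\end{enumerate}
Let $\ell$ be the number of ends in $C$, and for $u\notin C$ let $f(u)$ be
the number of edges of $F$ from $u$ to $C$. These numbers are the same for
all members of $\F$. So are the components of $F-C$, which we call
\emph{segments}. An ordinary vertex $u\notin C$ with $f(u)=1$ is
\emph{one-sided}.

A \emph{ring} of $K\in\F$ is a component of $K$ that consists of ordinary
vertices, has both its ends in $C$, and either is a single vertex or has
adjacent end vertices. We regard its vertices as cyclically ordered.

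\begin{lemma}\label{lem:facts}
Let $K\in\F$.
\begin{enumerate}[label=(\roman*)]
\item Let $x\in C$ carry an end of $K$, and let $u$ be adjacent to $x$. If
$u$ is in another component, then $u$ carries no end and all its
$K$-neighbors are in $C$. Otherwise the $K$-neighbor of $u$ towards $x$ is
in $C$.
\item A ring $P$ of $K$ is contained in $C$. A vertex outside $P$ with a
neighbor in $P$ carries no end and has all its $K$-neighbors in $C$. No
edge $uu'$ of $K-P$ has $u$ adjacent to a vertex of $P$ and $u'$ adjacent
to the cyclically next one.
\item No bud in $C$ is adjacent to a one-sided vertex.
\item For $u\notin C$, put $\varphi(u)=hf(u)-d_C(u)$. Then
$\varphi(u)\ge0$ unless $u$ is one-sided, and $d_C(u)=0$ if $f(u)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $C$ is closed. Rotating from one end of a ring about
the other shifts the missing edge of the cycle by one place. So any vertex
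of $P$ can be made an end, and the first two statements of (ii) follow
from (i). An edge $uu'$ as in the third could be replaced by a path
through $P$, saving a component. A bud that carries an end is isolated,
so (iii) follows from (i) and (S1). By the same two facts, $d_C(u)>0$
implies $f(u)>0$. Finally, $d_C(u)\le d$ if $u$ is ordinary, and
$d_C(u)\le6$ if $u$ is a bud.
\end{proof}

Put $\varepsilon=0.55/d$. The \emph{mass} and the \emph{excess} of a state
are
\[
 M=\sum_{\substack{x\in C\\x\text{ ordinary}}}w(x)
  +\sum_{\substack{q\in C\\q\text{ a bud}}}\omega(q)
  -\varepsilon\sum_{\substack{u\notin C\\u\text{ not an anchor}}}f(u),
 \qquad E=M-T\ell.
\]
We shall prove that $E\ge0$. The induction needs a stronger statement,
which depends on a set $Z$ of one-sided vertices. Put $Y=C\cup Z$ and
$B=V(\Gamma)\setminus Y$. A vertex of $Z$ is \emph{lonely} if its segment
contains a one-sided vertex outside $Z$. Let $L$ be the number of lonely
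vertices, and define
\[
 \Phi=\sum_{u\in B}\varphi(u)=h\,e_F(C,B)-e(C,B),
 \qquad \Psi=\Phi-\tfrac52L.
\]
Let $a$ be the maximum of $d_Y(x)$ over ordinary $x\in C$, with $a=0$ if
there is no such vertex, and let
\[
 \mu=\frac{\max\{a,3/2\}}{1-1.11/d}.
\]
Our aim is the pair of inequalities
\begin{equation}\label{eq:goal}
 E\ge0\qquad\text{and}\qquad\Psi\le\mu E
\end{equation}
for every state and every $Z$. We record that $\mu(w(x)-2\varepsilon)\ge a$
for all $x$, and that
\begin{equation}\label{eq:muT}
 2\mu T\le a(d+4.12)\quad\text{if }a\ge2,\qquad
 2\mu T\le1.51d\quad\text{if }a=1.
\end{equation}

\section{Fixing ends and contracting rings}\label{sec:step}

Primes will refer to a second state.

\begin{lemma}\label{lem:step}
If $a\ge1$, then there are a second state and a set $Z'$ of its one-sided
vertices such that $\ell'<\ell$, $a'\le a$ and
\begin{equation}\label{eq:gain}
 \Pi:=\mu(M-M')-(\Psi-\Psi')\ge\mu T(\ell-\ell').
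\end{equation}
\end{lemma}

\begin{proof}
We begin with a general estimate. Take $H\in\F$ and let $C'\subseteq C$ be
the closure, for $H$, of some vertices carrying ends in $C$. Then
$(\Gamma,H,C')$ is a state. Note that $\F(H,D)\subseteq\F$ for every
$D\subseteq C$. Put $S=C\setminus C'$, and let $Z'$ consist of the vertices
of $Y\setminus C'$ that are one-sided in the new state. Then
$Y'\subseteq Y$, so $a'\le a$. Directly from the definitions,
\[
 \Phi-\Phi'=\sum_{x\in S}\bigl(h\,e_H(x,B)-e(x,B)\bigr)
   -\sum_{u\in Y\setminus Y'}\varphi'(u),
\]
and $M-M'$ is at least the total weight of $S$ plus
$\varepsilon\bigl(e_H(S,C')-e_H(S,V(\Gamma)\setminus C)\bigr)$.

A \emph{token} is a slot of an ordinary vertex of $S$ that is not occupied
by an $H$-edge to $B$. If an ordinary $x\in S$ has $i$ tokens, then
$h\,e_H(x,B)-e(x,B)=d_Y(x)-hi$.

Suppose that $z$ is lonely in the new state but was not lonely before. If
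$z\in S$, we \emph{charge} the token of $z$ on its $H$-edge to $C'$.
Otherwise $z\in Z$ and the segment of $z$ has grown. Its other end vertex
is then in $Z$ and is joined in $H$ to a vertex of $S$, which is ordinary
by Lemma~\ref{lem:facts}(iii). We charge the token on that edge. No token is
charged twice. Hence $\Pi$ is at least the sum of the following
nonnegative contributions.
\begin{enumerate}[label=(\alph*)]
\item Each ordinary $x\in S$ gives $a-d_Y(x)$. It gives a further $1.1a/d$
if all its $H$-neighbors are in $C$.
\item Each token gives $h$, or $h-5/2$ if it is charged.
\item Each bud $q\in S$ gives $\mu(\omega(q)-\varepsilon)-h\,e_H(q,B)$. This
is at least $0.48d\mu\ge0.72d$ if $q$ has its $H$-neighbor in $C$.
\item Each $u\in Y\setminus Y'$ gives $\varphi'(u)$, and each $H$-edge
between $S$ and $C'$ gives $\varepsilon\mu\ge0.55a/d$.
\item Each lonely vertex of $Z$ with an $H$-neighbor in $S$ gives $5/2$.
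\end{enumerate}
Fix an ordinary vertex $v\in C$ with $d_Y(v)=a$. By (S3), it has $a$
distinct neighbors in $Y$.

\begin{claim}\label{cl:one}
Let $v\in R\subseteq N[v]\cap C$. Suppose that no member of $\F$ has an end
at $v$ and a second end in $R$. If $R=N[v]\cap C$, or if $a>d/10$ and $R$
contains at least $0.6a$ ordinary neighbors of $v$, then the lemma holds.
\end{claim}
\begin{proof}
Choose $H\in\F$ with an end at $v$, and let $C'$ be the closure of the other
vertices of $C$ that carry ends. For a vertex $u\ne v$ on the path of $v$,
let $u^+$ be its $H$-neighbor towards $v$, and let $u^-$ be its other
$H$-neighbor if there is one. Call a neighbor $u$ of $v$ on this path
\emph{locked} if $u\in Z$, or if $u\in R$ and $u^-$ exists and is outside
$C$. By Lemma~\ref{lem:facts}(i), every neighbor of $v$ in $Z$ is on the
path of $v$, and no locked $u$ has $u^-\in C$. Let $D$ be the subpath from
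the farthest locked vertex $u_0$ to $v$. If there is no locked vertex, let
$D$ be empty.

We show that $C^*=C\setminus(R\cup D)$ is closed for $H$. Every
$K\in\F(H,C^*)$ has an end at $v$ and contains $D$, as well as the edge
$u_0u_0^-$ if it exists. Let $x\in C^*$ carry an end of $K$. Then $x$ is not
adjacent to $u_0$, since Lemma~\ref{lem:facts}(i) would give $u_0^-\in C$.
Suppose that $x$ is adjacent to another vertex $r$ of $D$. Then
$K-rr^-+xr$ is a rotation of $K$, and it still has an end at $v$. In this
cover, either $u_0$ and $v$ are in different components, or the path from
$u_0$ to $v$ starts with $u_0u_0^-$. Both cases contradict
Lemma~\ref{lem:facts}(i), as $u_0$ is adjacent to $v$.

So no rotation from $x$ is about a vertex of $D$. It can therefore move
the end into $D\cap C$ only by moving it to $u_0$, and then $u_0\in R$. By
hypothesis, no rotation moves the end into $R$. Thus $C^*$ is closed. It
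contains all ends of $H$ in $C$ except the one at $v$. Consequently
$R\cup(D\cap C)\subseteq S$ and $\ell'=\ell-1$.

We now assign distinct contributions to the neighbors $u$ of $v$ in
$R\cup Z$.
\begin{itemize}
\item If $u\in R\cap D$, it receives the two tokens on the edge $uu^+$.
\item If $u\in R\setminus D$, then all its $H$-neighbors are in $C$. It
receives its own two tokens if it is ordinary, and at least $0.72d$ from
(c) if it is a bud.
\item If $u\in Z$, it receives the token of $u^+$ on $uu^+$. Suppose also
that $u\ne u_0$. Then the segment of $u$ lies in $D$ between two vertices
of $S$, so the tokens next to it are not charged. Either $u$ is lonely and
receives $5/2$ from (e), or the other end vertex of the segment is in $Z$
and $u$ receives a second token there.
\end{itemize}
Each neighbor thus receives at least $h+5/2$, except that $u_0$ may receive
only $h-5/2$. The end at $v$ gives another $h$. If $R=N[v]\cap C$, then
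$\Pi\ge(h+5/2)a+h-5\ge\mu T$ by \eqref{eq:muT}. In the other case,
$\Pi\ge0.6a(d-5)\ge\mu T$.
\end{proof}

If $v$ lies in no ring of a member of $\F$, then Claim~\ref{cl:one} applies
with $R=N[v]\cap C$. So assume that $v$ lies in some ring. Call an ordinary
vertex $x\in C$ \emph{weak} if $d_Y(x)<0.99a$.

\begin{claim}\label{cl:ring}
Let $P$ be a ring of $H\in\F$ containing $v$. Let $U$ be the set of vertices
of $C\setminus P$ with a neighbor in $P$, and let $\bar e(P)$ be the number
of nonadjacent pairs in $P$. Then the lemma holds unless all the following
are true: $a>d/10$; the set $U$ contains no bud; $|P|+|U|\le a+5$; at most
$0.4a$ neighbors of $v$ are weak; and
\begin{equation}\label{eq:badring}
 2\bar e(P)+\sum_{u\in U}\gamma(u)<2.03a+20.
\end{equation}
Here $\gamma(u)=|P|-d_P(u)-5/2$ if $u$ has an $H$-neighbor in $U$, and
$\gamma(u)=\min\{|P|+1.1,\,0.49d\}$ otherwise.
\end{claim}
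\begin{proof}
Let $C'$ be the closure of the vertices of $C\setminus P$ that carry ends of
$H$. By Lemma~\ref{lem:facts}(ii), no end is adjacent to $P$ from outside
in any member of $\F$ that has $P$ as a component. Hence
$C\setminus(P\cup U)$ is closed for $H$. So $P\cup U\subseteq S$ and
$\ell'=\ell-2$, and we need $\Pi\ge2\mu T$.

By the same lemma, all neighbors of $P$ in $Y$ lie in $P\cup U$, so
$m:=|P|+|U|\ge a+1$. Moreover, each vertex of $P\cup U$ has all its
$H$-neighbors in $C$. An ordinary one therefore has two tokens, at most one
of them charged, and contributes at least $d-5/2$.

Suppose that $U$ contains $k\ge1$ buds. Then
\[
 \Pi\ge0.48kd\mu+(d-5/2)\max\{1,a+1-k\}.
\]
Since $a\ge\mu/1.51$, this exceeds $1.1d\mu\ge2\mu T$ in each of the cases
$k=1$, $k=2$ and $k\ge3$. So assume that $U$ has no bud. If $a\le d/10$,
then $\Pi\ge(a+1)(d-5/2)\ge2\mu T$ by \eqref{eq:muT}. So assume that
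$a>d/10$.

For $u\in U$, define $c(u)$ as follows. If $u$ has an $H$-neighbor in $U$,
let $c(u)=-5/2$, which allows for a charged token. Otherwise, if $u$ has an
$H$-neighbor in $S$, that neighbor gives a token or a contribution (c) on
their common edge, and we let $c(u)=0.49d$. In the remaining case both
$H$-neighbors of $u$ are in $C'$, and its tokens are not charged. Then (d)
gives at least
\[
 d-d_{C'}(u)+1.1a/d\ge d-a+d_P(u)+1.1a/d\ge d_P(u)+1.1=:c(u).
\]
Since $(a+1)(d+1.1a/d)\ge ad+2\sqrt{1.1}\,a\ge a(d+2.09)$, we obtain
\begin{equation}\label{eq:surplus}
 \Pi-a(d+2.09)\ge(m-a-1)d+\sum_{x\in P\cup U}(a-d_Y(x))+\sum_{u\in U}c(u).
\end{equation}
By \eqref{eq:muT}, the lemma holds if the right side is at least $2.03a$.
This is so if $m\ge a+6$, because $5d-\frac52(a+6)\ge2.03a$. It is also so if
$m\le a+5$ and $v$ has more than $0.4a$ weak neighbors, because the first
sum is then at least $0.004a^2$. Finally, for $m\le a+5$,
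\begin{align*}
 (m-a-1)d+\sum_{x\in P}(a-d_Y(x))
 &=(m-a-1)(d-|P|)+\sum_{x\in P}(m-1-d_Y(x))\\
 &\ge-20+2\bar e(P)+\sum_{u\in U}(|P|-d_P(u)).
\end{align*}
As $|P|-d_P(u)+c(u)\ge\gamma(u)$, the lemma holds unless
\eqref{eq:badring} is true.
\end{proof}

We may now assume that every ring through $v$ has all the properties listed
in Claim~\ref{cl:ring}. In particular, all neighbors of $v$ in $Y$ are
ordinary vertices of $C$.

\medskip
\noindent\textbf{Case 1:} \emph{Every ring through $v$ has fewer than $100$
vertices.}
Let $R$ consist of $v$ and its neighbors in $C$ that are not weak. If the
hypothesis of Claim~\ref{cl:one} holds, we are done. Otherwise some
$H\in\F$ has a ring $P$ with ends at $v$ and $v'\in R$, possibly with
$v'=v$.

We have $|U|\ge a-98$. Since $|P|+|U|\le a+5$, at most $4$ vertices of $U$
are not adjacent to $v$, and at most $0.01a+4$ are not adjacent to $v'$. By
Lemma~\ref{lem:facts}(ii), a common neighbor of $v$ and $v'$ in $U$ has no
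$H$-neighbor adjacent to $v$. So at most $8$ such common neighbors have an
$H$-neighbor in $U$. All the others have $\gamma(u)\ge2.1$, and always
$\gamma(u)\ge-5/2$. Therefore
\[
 \sum_{u\in U}\gamma(u)\ge2.1\cdot0.99a-2.5\cdot0.01a-O(1)=2.054a-O(1).
\]
This contradicts \eqref{eq:badring}, as $a>d/10$.

\medskip
\noindent\textbf{Case 2:} \emph{Some ring through $v$ has at least $100$
vertices.}
Among all members of $\F$, choose $H$ and a ring $P$ of $H$ through $v$ with
$|P|$ maximum. If $uu'$ is an $H$-edge inside $U$, then
$d_P(u)+d_P(u')\le|P|$ by Lemma~\ref{lem:facts}(ii). The linear forest
$H[U]$ has a matching that covers at least two thirds of its nonisolated
vertices. The average of $\gamma$ over these vertices is thus at least
$|P|/3-5/2\ge0.3|P|$. Hence \eqref{eq:badring} gives
\[
 2\bar e(P)+0.3|P||U|<2.03a+20.
\]
Together with $|P|+|U|\ge a+1$ and $|P|\ge100$, this forces successively
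$|U|<a/2$, $|U|\le13$ and $|U|\le6$. So $|P|\ge a-5$. If $U$ is nonempty,
it also gives $\bar e(P)<0.87a<|P|-4$. In that case $P$ induces a
Hamilton-connected graph by Theorem~\ref{thm:ore}.

Contract $P$ to a bud $q$, and delete $t=\max\{0,e(P,B)-d\}$ of the edges
from $q$ to $B$. Call the resulting quotient $\Gamma'$, and let $H'$ be the
optimal cover induced by $H$, in which $q$ is isolated. Define
\[
 \omega(q)=w(P)-T+t/\mu.
\]
Since $t\ge|P|(d-a)-d$ and $|P|/\mu\ge1-O(1/d)$, we have
$\omega(q)\ge d-T-O(1)\ge0.49d$.

\begin{claim}\label{cl:bud}
The set $C^*=(C\setminus P)\cup\{q\}$ is closed for $H'$. A vertex of
$C^*\setminus\{q\}$ that carries an end in a member of $\F(H',C^*)$ sends at
most one edge to $q$.
\end{claim}
\begin{proof}
Let $K\in\F(H',C^*)$. Expanding $q$ to any Hamilton path of $P$ that is
compatible with the edge of $K$ at $q$, if there is one, gives a member of
$\F$. A rotation of $K$ that is not about $q$ is therefore also a rotation
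of a suitable expansion, and it moves the end into $C^*$.

Now let $x\in C^*$ carry an end of $K$ and be adjacent to $q$. Then $x\in U$,
so $x$ is ordinary and $P$ is Hamilton-connected. By optimality, $K$ has an
edge at $q$; suppose it comes from the edge $ry$ with $r\in P$. If $x$ had a
neighbor $r'\in P\setminus\{r\}$, we could expand $q$ to a path from $r$ to
$r'$. The ends at $x$ and $r'$ would be adjacent, so they would belong to one
component. That component would be a ring through $v$ larger than $P$, a
contradiction. Hence $r$ is the only neighbor of $x$ in $P$. The rotation
from $x$ about $q$ is then a rotation about $r$ in the expansion, and so
$y\in C$.
\end{proof}

Let $C'\subseteq C^*$ be the closure of the vertices of $C^*$ that carry ends
of $H'$. Then $q\in C'$ and $\ell'=\ell-1$. Conditions (S1), (S2) and (S4)
hold by construction, and (S3) follows from Claim~\ref{cl:bud} and
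$|U|\le6$. Put $S=C\setminus(P\cup C')$, and let $Z'$ consist of the
one-sided vertices of the new state that lie in $S\cup Z$. Again $a'\le a$.
The contributions (a)--(e) are nonnegative as before. In addition,
replacing $P$ by $q$ lowers $M$ by $w(P)-\omega(q)$ and raises $\Phi$ by $t$.
Hence $\Pi\ge\mu(w(P)-\omega(q))+t=\mu T$, as required.
\end{proof}

\section{Terminal states}\label{sec:terminal}

It remains to treat $a=0$. Let $\Phi_0$ be the sum of $\varphi(u)$ over all
$u\notin C$ that are not one-sided. This is the value of both $\Phi$ and
$\Psi$ when $Z$ contains every one-sided vertex.

\begin{lemma}\label{lem:terminal}
Suppose that $a=0$ and $\Phi\ge0$. Suppose also that either there is no
one-sided vertex or $\Phi_0\le1.01dE$. Then $\Psi\le\frac32E$.
\end{lemma}
\begin{proof}
A vertex of $Z$ would have an ordinary neighbor in $C$, by
Lemma~\ref{lem:facts}(iii). So $Z$ is empty and $\Psi=\Phi$. By (S3), the set
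$C$ is independent. Write $\beta(q)$ for the degree of a bud $q$. Counting
slots and edges at $C$ gives $\Phi=\sum_{q\in C}(h-\beta(q))-h\ell$, where the
sum is over buds. Put $\tau=T/h>1$ and
$\sigma(q)=\omega(q)-\tau(h-\beta(q))$. Then
\begin{equation}\label{eq:E}
 E=\tau\Phi+\sum_{\substack{x\in C\\x\text{ ordinary}}}w(x)
  +\sum_{\substack{q\in C\\q\text{ a bud}}}\sigma(q)
  -\varepsilon\sum_{\substack{u\in B\\u\text{ not an anchor}}}f(u).
\end{equation}
By (S4), if $\beta(q)<d$, then $\sigma(q)=\sigma(Q)$ for the set $Q$ contracted
to $q$. If $\beta(q)\ge d$, then $\sigma(q)\ge\beta(q)/2$. Call $q\in C$
\emph{tight} if $Q$ is tight. By Lemma~\ref{lem:sigma}, every other bud in
$C$ has $\sigma(q)\ge\beta(q)/4$.

Let $A$ be the set of hubs adjacent to a balloon that forms a bud in $C$. In
setting (A) this set is empty. Each $u\in A$ has $f(u)=2$, and its balloons
contribute at least $-1/(d-2)$ to \eqref{eq:E} in total. The one remaining
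edge of $u$ in $G$ leads to neither a bead nor a balloon. If it is an edge
of $\Gamma$ leading to $C$, we subtract $1/(d-2)$ from the term of its
endpoint in \eqref{eq:E} to make up this loss. Otherwise $\varphi(u)\ge1$.
Let $\eta$ be the number of hubs in $A$ of this second kind.

Call an edge \emph{loose} if it joins a vertex of $C$ other than a tight bud
to $B\setminus A$, and let $g$ be the number of loose edges. An ordinary
$x\in C$ is adjacent to at most $d-3$ hubs, so it is incident with $r\ge3$
loose edges. After the subtraction, its term is at least
\[
 1-\frac3{d^2}-\frac{d-r}{d-2}\ge\frac{0.33r}{d}.
\]
A bud that is not tight also keeps at least $0.33/d$ for each of its loose
edges.

Let $n_1$ be the number of vertices $u\in B$ with $f(u)\ge1$ that are not
anchors. Each of them sends at most six edges to tight buds, by (S3) and
the definition of an anchor. By Lemma~\ref{lem:sigma}(iii), it accounts for
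a loss of at most $6/(d-2)+2\varepsilon\le8/d$ in \eqref{eq:E}. Therefore
\begin{equation}\label{eq:E2}
 E\ge\Phi+\frac{0.33g}{d}-\frac{\eta}{d-2}-\frac{8n_1}{d}.
\end{equation}

We bound the last two terms. If loose edges are not counted in $d_C(u)$,
then $\varphi(u)\ge h-6$ for the $n_1$ vertices above. Also
$\varphi(u)\ge0$ for all other $u\in B$, since an anchor adjacent to a bud
of $C$ has $f(u)=2$. Hence $(h-6)n_1\le\Phi+g$.

Next, $\eta\le\Phi_0$ by Lemma~\ref{lem:facts}(iv). All edges from $C$ to a
one-sided vertex $u$ are loose, and $\varphi(u)\ge-d_C(u)/2$. So
$\Phi_0\le\Phi+g/2$. With $E^+=\max\{E,0\}$, our hypothesis also gives
$\Phi_0\le\Phi+1.01dE^+$. Combining these two bounds with weights $0.6$ and
$0.4$ yields
\[
 \eta\le\Phi+0.3g+0.404dE^+.
\]
Substituting in \eqref{eq:E2}, we obtain
\[
 E+0.41E^+\ge\Bigl(1-\frac1{d-2}-\frac{17}{d^2}\Bigr)\Phi
  +\Bigl(\frac{0.33}{d}-\frac{0.3}{d-2}-\frac{17}{d^2}\Bigr)g\ge0.99\Phi.
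\]
Thus $E\ge0$ and $\Phi\le\frac32E$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We prove \eqref{eq:goal} by induction on $\ell$. If $a\ge1$, then
Lemma~\ref{lem:step} says that $\Psi-\Psi'\le\mu(E-E')$. By induction,
$E'\ge0$ and $\Psi'\le\mu'E'\le\mu E'$. Hence $\Psi\le\mu E$ whenever $a\ge1$.

Now let $Z$ consist of all one-sided vertices, so that $\Psi=\Phi_0\ge0$. If
$a\ge1$ for this choice, then $E\ge0$ and $\Phi_0\le\mu E\le1.01dE$. If
$a=0$, then there is no one-sided vertex, and Lemma~\ref{lem:terminal}
gives $E\ge0$. In both cases $E\ge0$ and the last hypothesis of
Lemma~\ref{lem:terminal} holds. Finally, take any $Z$ with $a=0$. Then
$\Psi\le\mu E$ is trivial if $\Phi<0$, and follows from
Lemma~\ref{lem:terminal} if $\Phi\ge0$. This completes the induction.

Take $\Gamma=G$, let $F$ be a minimum path cover, and let $C$ be the closure
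of all vertices carrying ends. By Lemma~\ref{lem:anchor}, this is a state.
It has $\ell=2p(G)$ and $M\le W$. So $E\ge0$ gives $2T\,p(G)\le W$.
\end{proof}

Theorem~\ref{thm:bridgeless} is Proposition~\ref{prop:main} in setting (A).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only odd $d$ remains. Let $T$ be as in (B). By Dirac's theorem, a
$d$-regular graph with no Hamilton path has $n\ge2d$. It therefore suffices
to prove that every connected $d$-regular graph with $n\ge2d$ satisfies
\begin{equation}\label{eq:odd}
 2T\,p(G)\le\nu(G)+\frac{2}{d-2},
\end{equation}
where $\nu$ is defined in \eqref{eq:nu}. This is clear if $p(G)=1$. Let $G$ be
a smallest counterexample.

If some vertex is adjacent to $d$ balloons, then $\nu(G)=n=(d+1)^2$ and
$p(G)=d-1$, so equality holds in \eqref{eq:odd}. Hence there is no such
vertex. A hub and its balloons form a \emph{branch}. A branch has
$d^2+d-1$ vertices and can be covered by $d-2$ paths. Note that
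\[
 2T(d-2)=d^2+d-2-\frac{2}{d-1}.
\]

Suppose that a vertex $s$ is adjacent to at least $d-2$ hubs. Delete $s$ and
$d-2$ of these branches, and join the two remaining neighbors of $s$
through a new bead. The resulting graph $G'$ is connected and $d$-regular,
and it has at least $2d$ vertices. We have
\[
 \nu(G)-\nu(G')\ge(d-2)(d^2+d-1)-d+\frac2{d-1}=2T(d-2)^2.
\]
In a minimum path cover of $G'$, contract the new bead to $s$, and delete an
edge if a cycle appears. This shows that $p(G)\le p(G')+(d-2)^2$. So
\eqref{eq:odd} for $G'$ implies \eqref{eq:odd} for $G$, a contradiction.

Suppose next that a hub is adjacent to a bead. Form $G'$ by replacing the
branch and the bead with one balloon, attached to the other outside
neighbor of the bead. Again $G'$ is connected and $d$-regular with at
least $2d$ vertices, and
\[
 \nu(G)-\nu(G')\ge d^2+d-2-\frac2{d-1}=2T(d-2).
\]
Some minimum path cover of $G'$ covers the new balloon by a single subpath,
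which can be replaced by a Hamilton path of the bead. Thus
$p(G)\le p(G')+d-2$, which is again a contradiction.

Therefore $G$ is in setting (B). Proposition~\ref{prop:main} and
\eqref{eq:nu} now give $2T\,p(G)\le\nu(G)$, the final contradiction. The
bound $p(G)<n/(d+3)$ follows from the two formulas and $n\ge2d$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:bridgeless} determine the extremal
coefficient for path covers of connected and of $2$-edge-connected regular
graphs of every large degree. Although the path cover number has no
Tutte--Berge formula, the worst cases are the same as for matchings.

We have not tried to optimize $d_0$. The assumption that $d$ is large
enters mainly in Claim~\ref{cl:ring} and the two cases after it, where a
ring that does not pay for its two ends is shown to be nearly complete. Our
argument does not cover the degrees $4\le d<d_0$. In particular, it does
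not decide whether $1/11$ is the right coefficient for connected
$4$-regular graphs. In view of Reed's theorem, we expect the coefficients
in Theorem~\ref{thm:main} to be correct for every $d\ge3$.

\end{document}
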